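\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\pr}{\mathop{\mathrm{pr}}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sgm}{\tilde\sigma}
\newcommand{\taub}{\bar\tau}
\newcommand{\tauh}{\hat\tau}

\title[Diffusion near hyperbolic equilibria in any dimension]{Diffusion near hyperbolic equilibria in any dimension: resonances and logarithmic scaling}
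\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exit of a diffusion with small noise from a neighborhood of a hyperbolic equilibrium of a smooth vector field in $\R^d$. Resonances, Jordan blocks and complex eigenvalues are all allowed. We compute the joint limit law of the exit time and exit point, which involves a deterministic rotation if the spectrum is not real, and the exact scale of the exit distribution. For a simple leading eigenvalue this scale is a power of the noise intensity times a power of its logarithm, and the logarithm is already needed in dimension three. We also show that limiting itinerary probabilities exist for every heteroclinic network of saddles with real spectra and one-dimensional unstable manifolds, with no genericity assumptions. The proofs embed the normal form into a linear system of higher dimension.
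\end{abstract}

\maketitle

\section{Introduction}

A dynamical system perturbed by white noise of intensity $\eps$ leaves the vicinity of an unstable equilibrium in a time of order $\log\eps^{-1}$. The large deviation theory of Freidlin and Wentzell~\cite{FW} does not distinguish between the ways in which this can happen. Kifer~\cite{Kifer} found the leading term of the exit time for a hyperbolic point and showed that the exit follows the most unstable directions. His results were refined by Eizenberg~\cite{Eizenberg} for repelling points, by Day~\cite{Day} for planar saddles, and by Bakhtin~\cite{B08} for a simple leading eigenvalue.

To follow a diffusion through several saddles one needs more, because the small deviation of the exit point from the unstable manifold decides what happens at the next saddle. Bakhtin~\cite{nhn} proved that an entrance deviation of order $\eps^\alpha$ produces an exit deviation of order $\eps^\beta$ with an explicit limit law, and built the theory of noisy heteroclinic networks on this fact. He assumed real simple eigenvalues, a $C^2$ linearization, and certain nondegeneracy conditions. Almada Monter and Bakhtin~\cite{AB} removed the linearization assumption in the plane by means of normal forms, and conjectured that their theorem extends to higher dimensions. Bakhtin and Pajor-Gyulai~\cite{BPG} treated a source given by a single Jordan block, and remarked that other eigenvalues may be added as long as a smooth linearization exists. The theory of rare transitions in~\cite{BCPG} is planar.

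In this paper we solve the exit problem for an arbitrary hyperbolic equilibrium of a smooth vector field in $\R^d$. The conjecture of~\cite{AB} turns out to need a correction. When the leading eigenvalue is simple, there is always a scaling limit, up to a rotation caused by complex eigenvalues, but the scale has the form $\eps^\beta|\log\eps|^{\gamma'}$. A three-dimensional saddle with eigenvalues $2,1,-1$ shows that pure powers do not suffice.

Our second result concerns chains of saddles with real spectra. We prove that the probability of following any given chain with polynomial precision has a limit. No condition is imposed on resonances, on the dimensions of the unstable manifolds, or on the transition maps. For networks with one-dimensional unstable manifolds this gives the existence of a limit law for the itinerary. The result fails both for complex eigenvalues and without the restriction to polynomial precision. Unlike the theorem of~\cite{nhn}, which treats nondegenerate networks, it asserts the existence of the limits and does not give formulas for them.

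The main tool is the observation that resonant monomials, taken as new variables, satisfy linear equations. This goes back to the linearization method of Carleman~\cite{Carleman} and was developed for normal forms by Gaeta~\cite{Gaeta} and Gaeta and Walcher~\cite{GW}. A saddle may have infinitely many resonant monomials, but we show that along the diffusion all but finitely many are negligible. For chains we also use o-minimality, which has been applied to deterministic transition maps of planar saddles, see~\cite{KRS}.

The paper is organized as follows. Section~\ref{sec:setting} describes the setting and Section~\ref{sec:main} states the results. Section~\ref{sec:nf} introduces the normal form and its linear embedding. In Sections~\ref{sec:proof1} and~\ref{sec:proof2} we derive the two theorems from two lemmas, which are proved in Sections~\ref{sec:lemA} and~\ref{sec:lemB}. Section~\ref{sec:examples} contains the counterexamples.

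\section{Setting}\label{sec:setting}

Let $d\ge2$. Let $b$ be a $C^\infty$ vector field on $\R^d$ and $\sigma$ a function with values in $d\times d$ matrices, both bounded and Lipschitz. We consider
\begin{equation}\label{eq:sde}
dX_\eps=b(X_\eps)\,dt+\eps\sigma(X_\eps)\,dW,
\end{equation}
where $W$ is a standard Wiener process for a filtration $(\Fc_t)$. The flow of $b$ is denoted by $S^t$, and
\[
L=\log(1/\eps).
\]
We write ``whp'' for ``with probability tending to $1$ as $\eps\to0$''. A random quantity is $O(\eps^+)$ if, for some $c>0$, its norm is at most $\eps^c$ whp.

We assume that $b(0)=0$, and that $A=Db(0)$ has no eigenvalues on the imaginary axis and at least one to the right of it. Write
\[
A=\Lambda+\Omega+N,
\]
where the three real matrices commute, $N$ is nilpotent, and $\Lambda$ and $\Omega$ are semisimple with real and imaginary eigenvalues respectively. Let $\R^d=E^u\oplus E^s$ be the splitting into the unstable and stable subspaces, with projections $\pi^u,\pi^s$. Let $\lambda>0$ be the largest eigenvalue of $\Lambda$, $E$ its eigenspace, and $\Pi$ the spectral projection onto $E$. The next eigenvalue of $\Lambda$, if there is one, is denoted by $\nu$ and may have either sign. Finally, let $m\ge0$ be the largest integer with $N^mE\neq\{0\}$, and put $E_0=N^mE$.

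Let $V$ be a domain containing $0$, and let $x_0$ be a point such that $S^tx_0\in V$ for $t\ge0$ and $S^tx_0\to0$. The case $x_0=0$ is allowed. The initial condition is
\begin{equation}\label{eq:init}
X_\eps(0)=x_0+a_\eps\xi_\eps,\qquad a_\eps=\eps^\alpha L^\gamma .
\end{equation}
Here $\alpha\in(0,1]$ and $\gamma\in\R$, with $\gamma\ge0$ if $\alpha=1$. The vectors $\xi_\eps$ are $\Fc_0$-measurable and converge in distribution to $\xi_0$. We put $\iota=1$ if $a_\eps=\eps$ and $\iota=0$ otherwise. We study $\tau_\eps=\inf\{t:X_\eps(t)\in\partial V\}$ and $X_\eps(\tau_\eps)$.

The following three facts about the flow are checked in Section~\ref{sec:nf}. Let $\Phi(t)=DS^t(x_0)$.
\begin{enumerate}
\item The limit $G(y)=\lim_{t\to\infty}S^t(e^{-At}y)$, $y\in E$, defines a $C^2$ immersion with $S^tG(y)=G(e^{At}y)$. It parametrizes the strong unstable manifold.
\item The limit $\ell=\lim_{t\to\infty}e^{-At}\Pi\Phi(t)$ exists and maps $\R^d$ onto $E$, and $\ell\Phi(t)^{-1}$ decays exponentially.
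\item If $x_0\ne0$, then $|S^tx_0|\asymp t^{k_0}e^{-\mu t}$ as $t\to\infty$, for some $\mu>0$ and some integer $k_0\ge0$. If $x_0=0$, we put $\mu=\infty$ and $k_0=0$.
\end{enumerate}

We assume that for each $y\in E_0\setminus\{0\}$ the orbit $G(e^{At}y)$, $t\in\R$, reaches $\partial V$, and that near the first point where it does so $\partial V$ is a $C^2$ hypersurface transversal to $b$. Denote this point by $q(y)$ and the corresponding time by $T(y)$. By the implicit function theorem, $q$ and $T$ are $C^2$ on a neighborhood of $E_0\setminus\{0\}$ in $E$.

With $\xi_0$ independent of $W$, define
\begin{equation}\label{eq:eta}
\eta=\ell\xi_0+\iota\int_0^\infty\ell\Phi(t)^{-1}\sigma(S^tx_0)\,dW(t),\qquad \zeta=\frac{N^m\eta}{m!}\in E_0 .
\end{equation}
Our last assumption is
\begin{equation}\label{eq:nondeg}
\Pp\{\zeta=0\}=0.
\end{equation}
It holds if $\xi_0$ has a density, and also if $a_\eps=\eps$ and $\sigma(0)$ is invertible. For a planar saddle with $x_0\neq0$ and $\alpha<1$, it says that $\xi_0$ is almost surely not collinear with $b(x_0)$, which is the condition of~\cite{AB}.

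\section{Main results}\label{sec:main}

Let $t_\eps>0$ solve $a_\eps t^me^{\lambda t}=1$, so that
\[
t_\eps=\frac\alpha\lambda L-\frac{\gamma+m}{\lambda}\log L-\frac m\lambda\log\frac\alpha\lambda+o(1).
\]
The matrices $e^{\Omega t}$ form a bounded group. If the spectrum of $A$ is real, they all equal $I$, and the following theorem requires no passage to a subsequence.

\begin{theorem}\label{thm:main}
In the above setting, let $\eps\to0$ along a sequence such that $e^{\Omega t_\eps}\to R$.

{\rm(a)} The pair $(\tau_\eps-t_\eps,\,X_\eps(\tau_\eps))$ converges in distribution to $(T(R\zeta),\,q(R\zeta))$.

Suppose in addition that $E_0$ is a line $\R e$. Write $\zeta=\psi e$ and $q_\pm=q(\pm e)$. Then there are random variables $\psi_\eps$ and random vectors $\phi_\eps$ such that
\[
X_\eps(\tau_\eps)=q_{\sgn\psi_\eps}+s_\eps\phi_\eps
\]
and
\[
(\psi_\eps,\ \phi_\eps,\ \tau_\eps-t_\eps)\stackrel{Law}{\longrightarrow}\Big(\psi,\ \phi,\ T(e\sgn\psi)-\frac1\lambda\log|\psi|\Big),
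\]
where the scale $s_\eps$ and the limit $\phi$ are as follows.

{\rm(b)} If $m\ge1$, then $s_\eps=1/t_\eps$ and $\phi=Dq(\zeta)RN^{m-1}\eta/(m-1)!$. This vector is almost surely nonzero.

{\rm(c)} If $m=0$, so that $\lambda$ is a simple leading eigenvalue, then
\begin{equation}\label{eq:scale}
s_\eps=\max\big\{t_\eps^{k_0}a_\eps^{\mu/\lambda},\ \ t_\eps^{k_1}a_\eps^{1-\nu/\lambda},\ \ \eps\big\},
\end{equation}
where the integer $k_1\ge0$ is defined by~\eqref{eq:second}, and $\phi$ is given by~\eqref{eq:phi}. If $\sigma(0)$ is invertible, and either $a_\eps=\eps$ or $\xi_0$ has a density, then $\phi\ne0$ almost surely.
\end{theorem}

If $\dim E_0\ge2$ and $\zeta$ has a density on $E_0$, the limiting exit point in (a) has no atoms. So the three parts give the scale of the exit distribution for every hyperbolic matrix $A$. For a source given by one Jordan block, (b) is contained in~\cite{BPG}.

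In case (c), $s_\eps$ is asymptotic to a constant times $\eps^\beta L^{\gamma'}$ for some $\gamma'\in\R$, with
\[
\beta=\min\Big\{\frac{\alpha\mu}{\lambda},\ \alpha\Big(1-\frac\nu\lambda\Big),\ 1\Big\}.
\]
The exit law thus has the same form as the entrance law~\eqref{eq:init}, and the theorem can be iterated as long as~\eqref{eq:nondeg} holds. For a planar saddle with $x_0\ne0$ we have $\mu=-\nu$ and $k_0=0$. The middle term of~\eqref{eq:scale} is then negligible, and we recover the theorem of~\cite{AB}.

In higher dimensions~\eqref{eq:nondeg} can fail at the second saddle, for instance because of invariant subspaces. Our next theorem does not need it.

Let $O_1,\dots,O_n$ be hyperbolic equilibria, not necessarily distinct, each with a nontrivial unstable manifold. We write $\Wc^u(O_j)$ and $\Wc^s(O_j)$ for the unstable and stable manifolds. Let $V_j$ be a bounded neighborhood of $O_j$ such that every nonconstant orbit in $\Wc^u(O_j)$ reaches $\partial V_j$, and does so for the first time transversally, at a point near which $\partial V_j$ is $C^2$. A small ball for a suitable inner product has this property. For $j<n$, let $x_j\in\partial V_j$ be the first exit point of an orbit going from $O_j$ to $O_{j+1}$. Let $X_\eps(0)=x_0\in\Wc^s(O_1)$, and define $\tau^0_\eps=0$ and
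\begin{equation}\label{eq:tauj}
\tau_\eps^j=\inf\{t\ge\tau^{j-1}_\eps+\sqrt L:\ X_\eps(t)\notin V_j\}.
\end{equation}
The delay $\sqrt L$ only serves to let the process reach $V_j$. For $j<n$, let $\beta^j_\eps$ be the number $\log|X_\eps(\tau^j_\eps)-x_j|/\log\eps$ truncated to $[0,1]$.

\begin{theorem}\label{thm:chain}
Suppose that $\sigma$ is everywhere invertible and that all the matrices $Db(O_j)$ have real spectra. Let $F$ be a bounded continuous function which, for some $c\in(0,1)$, vanishes whenever one of its first $n-1$ arguments is at most $c$. Then the following limit exists:
\[
\lim_{\eps\to0}\Ee\,F\big(\beta^1_\eps,\dots,\beta_\eps^{n-1},\ \tau^1_\eps/L,\dots,\tau^n_\eps/L,\ X_\eps(\tau^n_\eps)\big).
\]
\end{theorem}

Now consider a network of hyperbolic equilibria with one-dimensional unstable manifolds, each branch of which converges to an equilibrium of the network. Fix a neighborhood as above for each equilibrium, and start the process at a point of $\Wc^s(O_1)$. Define the itinerary recursively. Given $O_j$, define $\tau^j_\eps$ by~\eqref{eq:tauj}, let $\omega^j_\eps\in\{+,-\}$ be the branch whose first exit point is nearer to $X_\eps(\tau^j_\eps)$, and let $O_{j+1}$ be the end of that branch.

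\begin{corollary}\label{cor:network}
If $\sigma$ is everywhere invertible and all equilibria of such a network have real spectra, then for every $n$ the vector $(\omega^j_\eps,\tau^j_\eps/L)_{j\le n}$ converges in distribution as $\eps\to0$. Moreover, for $j\le n$ the point $X_\eps(\tau^j_\eps)$ is within $O(\eps^+)$ of the first exit point of the branch $\omega^j_\eps$.
\end{corollary}

As in~\cite{nhn,AB}, the motion is split into three stages: the approach along the stable manifold, the passage near the equilibrium, and the departure. The first and last take bounded time and are covered by the following standard statement, compare~\cite[Chapter~2]{FW} and~\cite{Levinson}.

\begin{lemma}\label{lem:finite}
Let $\mathcal K$ be compact and let $x_\eps=X_\eps(0)$ satisfy $\mathrm{dist}(x_\eps,\mathcal K)\to0$ in probability. Uniformly on bounded time intervals,
\begin{equation}\label{eq:finite}
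X_\eps(t)=S^tx_\eps+\eps\int_0^tDS^{t-r}(S^rx_\eps)\sigma(S^rx_\eps)\,dW(r)+o_\Pp(\eps).
\end{equation}
Suppose also that $\mathcal K\subset V$ and that the orbit of each $x\in\mathcal K$ first meets $\partial V$ at a time $\widehat T(x)$, transversally, at a point $\widehat q(x)$ near which $\partial V$ is $C^2$. Then $\tau_\eps=\widehat T(x_\eps)+O_\Pp(\eps)$ and
\begin{equation}\label{eq:finite2}
X_\eps(\tau_\eps)=\widehat q(x_\eps)+\eps\int_0^{\widehat T(x_\eps)}D\widehat q(S^rx_\eps)\sigma(S^rx_\eps)\,dW(r)+o_\Pp(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Formula~\eqref{eq:finite} follows from the inequalities of Doob and Gronwall. Together with transversality it gives the estimate for $\tau_\eps$. The map $\widehat q$ extends to a $C^2$ map near these orbits that is constant along the flow. To get~\eqref{eq:finite2}, substitute~\eqref{eq:finite} into the identity $X_\eps(\tau_\eps)=\widehat q(X_\eps(\tau_\eps))$ and expand to first order.
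\end{proof}

\section{Normal form and its linear embedding}\label{sec:nf}

Choose complex linear coordinates $y_1,\dots,y_d$, closed under conjugation, in which $\Lambda+\Omega=\mathrm{diag}(\lambda_1,\dots,\lambda_d)$. The \emph{weight} of a monomial $y_1^{n_1}\cdots y_d^{n_d}$ is $\sum n_j\lambda_j$. We write $y^u=\pi^uy$ and $y^s=\pi^sy$.

We use the following classical result. It combines the Poincar\'e--Dulac theorem with the theorem that a hyperbolic germ is determined up to $C^p$ conjugacy by a finite jet; see~\cite{Sternberg}, \cite{Chen} and~\cite[Chapter~IX, \S12]{Hartman}.

\begin{theorem}\label{thm:nf}
For every integer $p\ge3$ there is a $C^p$ diffeomorphism $f$ near $0$, with $f(0)=0$ and $Df(0)=I$, that carries $b$ to a real polynomial vector field $v$ with linear part $A$, whose $j$-th component is a linear combination of monomials of weight $\lambda_j$.
\end{theorem}

Let $g=f^{-1}$ and let $\varphi^t$ be the flow of $v$. A monomial whose weight has positive real part contains an unstable coordinate, and one whose weight has negative real part contains a stable coordinate. Hence $E^u$ and $E^s$ are invariant, and the nonlinear parts of $v^u$ and $v^s$ are $O(|y||y^u|)$ and $O(|y||y^s|)$. We can therefore choose an inner product with $E^u\perp E^s$, a constant $c_0>0$ and a box $\Bc=\{|y^u|\le\delta,\ |y^s|\le\delta\}$ such that $g(2\Bc)\subset V$ and
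\begin{equation}\label{eq:cone}
\langle v(y),y^u\rangle\ge c_0|y^u|^2,\qquad \langle v(y),y^s\rangle\le-c_0|y^s|^2,\qquad y\in2\Bc.
\end{equation}

Fix an integer $K\ge2$, and call a monomial \emph{negligible} if it has degree at least $K$ in $y^u$ and degree at least $K$ in $y^s$. If the weight of a monomial is an eigenvalue of $A$, then a bound on one of these two degrees gives a bound on the other. So only finitely many non-negligible monomials have their weight in the spectrum of $A$. Let $h(y)$ be the column formed by them. It contains the coordinates $y_j$, so $\pr h(y)=y$ for a coordinate projection $\pr$. We split $h=h^u+h^s$ according to the sign of the real part of the weight.

Differentiation along $v$ preserves weights and does not decrease the degree in $y^u$ or in $y^s$. Therefore
\begin{equation}\label{eq:embed}
Dh(y)v(y)=\bA h(y)+\mathcal R(y),
\end{equation}
where $\bA$ is a constant matrix and $\mathcal R$ consists of negligible monomials. The matrix $\bA$ is the sum of the diagonal matrix of weights and a matrix $\bN$ commuting with it. The matrix $\bN$ is nilpotent, since differentiation along $Ny$ is nilpotent in each degree and differentiation along the nonlinear part of $v$ raises the degree. Thus $\bA$ has the same eigenvalues as $A$, possibly with larger Jordan blocks. Define
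\[
\Pc_t(y)=\pr e^{\bA t}h(y)=e^{(\Lambda+\Omega)t}\Qc_t(y),\qquad \Qc_t(y)=\pr e^{\bN t}h(y).
\]
The map $\Qc_t(y)$ is real and polynomial in $(t,y)$. Its linear part in $y$ is $e^{Nt}y$, and its $j$-th component consists of monomials of weight $\lambda_j$.

Both $\mathcal R$ and $D\mathcal R$ vanish on the invariant set $E^u\cup E^s$. So~\eqref{eq:embed} and its derivative give
\begin{equation}\label{eq:exact}
h(\varphi^ty)=e^{\bA t}h(y),\qquad Dh(\varphi^ty)D\varphi^t(y)=e^{\bA t}Dh(y),\qquad y\in E^u\cup E^s.
\end{equation}
In particular, $\varphi^t=\Pc_t$ and $D\varphi^t=D\Pc_t$ on this set.

Fix $y_0\in E^s$. Since $E^s$ is invariant, $\pi^uD\varphi^t(y_0)=\Gamma(t)\pi^u$ for an operator $\Gamma(t)$ on $E^u$. We have
\begin{equation}\label{eq:Gamma}
\Gamma(t)=e^{(\Lambda+\Omega)t}C(t),\qquad \Pi D\varphi^t(y_0)=e^{At}\Pi,
\end{equation}
where both $C(t)$ and $C(t)^{-1}$ are polynomial in $t$. Indeed, only monomials of degree one in $y^u$ contribute to $\Gamma(t)$. If such a monomial is nonlinear, contains the unstable coordinate $y_i$, and has weight $\lambda_j$, then $\Re\lambda_j<\Re\lambda_i$. So $C(t)$ is block triangular with diagonal blocks given by $e^{Nt}$. This proves the second identity and shows that $\det C(t)=1$.

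Picking out the leading terms of polynomials in $t$, we get, as $t\to\infty$,
\begin{align}
\varphi^ty_0&=t^{k_0}e^{(\Omega-\mu)t}\big(w+O(1/t)\big),\label{eq:first}\\
(I-\Pi)D\varphi^t(y_0)&=t^{k_1}e^{(\Omega+\nu)t}\big(B+O(1/t)\big).\label{eq:second}
\end{align}
In~\eqref{eq:first}, which concerns $y_0\ne0$, $w$ is an eigenvector of $\Lambda$ with eigenvalue $-\mu$. In~\eqref{eq:second}, $k_1$ is the degree and $B$ is the leading coefficient of the matrix polynomial $\Pi_\nu D\Qc_t(y_0)$, where $\Pi_\nu$ is the spectral projection of $\Lambda$ for $\nu$. This polynomial equals $\Pi_\nu$ at $t=0$, so $B\ne0$. If $\nu>0$, then $B=B\pi^u$.

We can now check the three facts from Section~\ref{sec:setting}. A nonlinear monomial in the coordinates of $E$ has weight with real part at least $2\lambda$, so $v(y)=Ay$ on $E$. Hence $S^tg(e^{-At}y)$ does not depend on $t$ for large $t$, and it defines an immersion $G$ with the stated conjugacy property. The points $g(e^{-At}y)$ and $e^{-At}y$ differ by $O(t^{2m}e^{-2\lambda t})$. By Gronwall's lemma $S^t$ enlarges this difference by a factor $O(e^{3\lambda t/2})$, because the orbit spends only a bounded time outside any given neighborhood of $0$. This proves the first fact.

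For the other two we may move $x_0$ along its orbit, and so assume that $y_0=f(x_0)\in\Bc$. The third follows from~\eqref{eq:first}. For the second, write $\Phi(t)=Dg(\varphi^ty_0)D\varphi^t(y_0)Df(x_0)$. The first factor tends to $I$ exponentially fast, so~\eqref{eq:Gamma} gives
\begin{equation}\label{eq:ell}
\ell=\Pi Df(x_0),\qquad \ell\Phi(t)^{-1}=e^{-At}\Pi Df(S^tx_0).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

We first state the two lemmas that describe the passage through $\Bc$. By It\^o's formula, as long as $Y=f(X_\eps)$ stays in $\Bc$,
\begin{equation}\label{eq:Y}
dY=v(Y)\,dt+\eps\sgm(Y)\,dW+\eps^2\Psi(Y)\,dt,
\end{equation}
where $\sgm=(Df\,\sigma)\circ g$ is Lipschitz and $\Psi$ is bounded. Fix $y_0\in E^s$ with $|y_0|\le\delta/2$, and $\alpha_0\in(0,1)$. In both lemmas the only assumption on the $\Fc_0$-measurable initial point is
\begin{equation}\label{eq:close}
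|Y(0)-y_0|\le\eps^{\alpha_0}\quad\text{whp}.
\end{equation}
Let $\taub$ be the minimum of $L^2$ and the exit time of $Y$ from the interior of $\Bc$. Define
\[
\Nc(t)=\int_0^t\Gamma(r)^{-1}\pi^u\sgm(\varphi^ry_0)\,dW(r),\qquad\Nc=\Nc(\infty).
\]
The integrand is deterministic and decays exponentially. The Gaussian vector $\Nc$ is independent of $\Fc_0$, and it has a density on $E^u$ if $\sigma(0)$ is invertible.

\begin{lemma}\label{lem:A}
There are $K\ge2$ and $c_*\in(0,\alpha_0/(4\lambda)]$ such that the following holds whp, with $t_*=c_*L$.

{\rm(a)} We have $\taub>2t_*$ and $|Y^s(t)|<\delta$ for $t\le\taub$. Also, $\sup_{t_*\le t\le\taub}|Y^s(t)|=O(\eps^+)$.

{\rm(b)} For all $t\le\taub$,
\begin{equation}\label{eq:master}
Y(t)=\Pc_t(Y(0))+\eps\Gamma(t)\Nc_\eps(t)+\eps\theta_\eps(t),
\end{equation}
where the adapted processes $\Nc_\eps(t)\in E^u$ and $\theta_\eps(t)\in E^s$ satisfy
\[
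\sup_{t\le\taub}|\Nc_\eps(t)-\Nc(t)|=O(\eps^+),\qquad\sup_{t\le\taub}|\theta_\eps(t)|\le CL^2 .
\]
\end{lemma}

By Doob's inequality we also have
\begin{equation}\label{eq:tail}
\sup_{t\ge t_*}|\Nc(t)-\Nc|=O(\eps^+).
\end{equation}

Let $\mathbb S=\{y\in E^u:|y|=\delta\}$. For $y\in\mathbb S$, let $\Sigma(y)$ be the covariance matrix of
\[
\int_{-\infty}^0\pi^sD\varphi^{-r}(\varphi^ry)\,\sgm(\varphi^ry)\,dW(r),
\]
where $W$ is two-sided. By~\eqref{eq:exact} the integrand decays exponentially, uniformly in $y$, so $\Sigma$ is continuous. For $\mathsf n\in E^u$ put
\[
U_\eps(t,y,\mathsf n)=\pi^u\Pc_t(y)+\eps\Gamma(t)\mathsf n .
\]

\begin{lemma}\label{lem:B}
If $\sigma(0)$ is invertible, then
\begin{equation}\label{eq:upper}
\taub\le L/\lambda+\sqrt L\quad\text{whp}.
\end{equation}
Whenever~\eqref{eq:upper} holds, the following statements are true.

{\rm(a)} Whp, $\taub$ is the smallest $t\ge0$ with $|U_\eps(t,Y(0),\Nc_\eps(\taub))|=\delta$.

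{\rm(b)} There is an $\Fc_{t_*}$-measurable point $\hat y\in\mathbb S$ with $Y(\taub)-\hat y=o_\Pp(1)$. Up to a term $o_\Pp(1)$, the vector $\theta_\eps(\taub)$ equals a vector whose conditional law given $\Fc_{t_*}$ is centered Gaussian with covariance $\Sigma(\hat y)+o(1)$.
\end{lemma}

These lemmas are proved in Sections~\ref{sec:lemA} and~\ref{sec:lemB}. We now derive the theorem.

\medskip\noindent\emph{The approach.}
Restart the process at a fixed time $T_0$ such that $y_0=f(S^{T_0}x_0)$ satisfies $|y_0|\le\delta/2$. By~\eqref{eq:finite}, the new initial condition has the form~\eqref{eq:init}, with $x_0$ replaced by $S^{T_0}x_0$ and $\xi_0$ replaced by
\[
\Phi(T_0)\Big(\xi_0+\iota\int_0^{T_0}\Phi(r)^{-1}\sigma(S^rx_0)\,dW(r)\Big).
\]
This vector has a density if $\xi_0$ has one. The map $\ell$ becomes $e^{AT_0}\ell\Phi(T_0)^{-1}$, and $\eta$ becomes $e^{AT_0}\eta$. Since $q(e^{AT_0}y)=q(y)$ and $T(e^{AT_0}y)=T(y)-T_0$, it suffices to prove the theorem for the restarted process. From now on all notation refers to that process. In particular, $k_1$, $B$ and $w$ are computed at this point $y_0$.

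We have $Y(0)=y_0+a_\eps\chi'_\eps$ with $\chi_\eps'=Df(x_0)\xi_\eps+o_\Pp(1)$, so~\eqref{eq:close} holds with $\alpha_0=\alpha/2$. Then $t_*<t_\eps/2$ for small $\eps$. Put $\chi_\eps=\chi'_\eps+(\eps/a_\eps)\Nc$ and $\eta_\eps=\Pi\chi_\eps$. Then
\[
\chi_\eps\stackrel{Law}{\longrightarrow}\chi=Df(x_0)\xi_0+\iota\Nc,
\]
and $\Pi\chi=\eta$ by~\eqref{eq:Gamma} and~\eqref{eq:ell}.

\medskip\noindent\emph{Proof of {\rm(a)}.}
In~\eqref{eq:master}, expand the polynomial $\Qc_t$ at $y_0$ and use~\eqref{eq:Gamma} and~\eqref{eq:tail}. Powers of $t\le L^2$ are absorbed by $O(\eps^+)$. We obtain, uniformly in $t_*\le t\le\taub$,
\begin{equation}\label{eq:expanded}
Y(t)=\varphi^ty_0+a_\eps D\varphi^t(y_0)\chi'_\eps+\eps\Gamma(t)\Nc+\eps\theta_\eps(t)+a_\eps e^{(\Lambda+\Omega)t}O(\eps^+).
\end{equation}
Let also $t\le t_\eps+\sqrt L$, so that $a_\eps e^{\lambda t}\le e^{\lambda\sqrt L}$. By~\eqref{eq:Gamma}, $\Pi Y(t)=a_\eps e^{At}\eta_\eps+O(\eps^+)$. The other unstable components are at most $L^Ce^{\lambda\sqrt L}e^{-(\lambda-\nu)t_*}=O(\eps^+)$, and the stable ones are $O(\eps^+)$ by Lemma~\ref{lem:A}(a). Thus, in this range of $t$,
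\[
Y(t)=e^{A(t-t_\eps)}z_\eps+O(\eps^+),\qquad z_\eps=a_\eps e^{At_\eps}\eta_\eps .
\]
Put $\zeta_\eps=N^m\eta_\eps/m!$. By the definition of $t_\eps$,
\begin{equation}\label{eq:z}
z_\eps=e^{\Omega t_\eps}\Big(\zeta_\eps+\frac1{t_\eps}\frac{N^{m-1}\eta_\eps}{(m-1)!}+O_\Pp(t_\eps^{-2})\Big),
\end{equation}
where only the first term is present if $m=0$. So $z_\eps$ converges in distribution to $R\zeta$, which is nonzero by~\eqref{eq:nondeg}.

By~\eqref{eq:cone}, for $z\in E\setminus\{0\}$ the function $\log|e^{Ar}z|$ has derivative at least $c_0$ in $r$. Let $\rho_\eps$ solve $|e^{A\rho_\eps}z_\eps|=\delta$. The family $(\rho_\eps)$ is tight, and it follows that
\begin{equation}\label{eq:taubar}
\taub=t_\eps+\rho_\eps+O(\eps^+),\qquad Y(\taub)=e^{A\rho_\eps}z_\eps+O(\eps^+).
\end{equation}
The strong Markov property and Lemma~\ref{lem:finite}, with $\mathcal K=g(E_0\cap\mathbb S)$, now give
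\begin{equation}\label{eq:rep}
\tau_\eps=t_\eps+T(z_\eps)+O(\eps^+),\qquad X_\eps(\tau_\eps)=q(z_\eps)+O(\eps^+).
\end{equation}
This proves (a).

\medskip\noindent\emph{Proof of {\rm(b)}.}
Let $E_0=\R e$. Then $\Omega e=0$ and $Ae=\lambda e$. Define $\psi_\eps$ by $\zeta_\eps=\psi_\eps e$, so that
\[
q(\zeta_\eps)=q_{\sgn\psi_\eps},\qquad T(\zeta_\eps)=T(e\sgn\psi_\eps)-\lambda^{-1}\log|\psi_\eps|.
\]
For $m\geq1$, the convergence follows from~\eqref{eq:z}, \eqref{eq:rep} and Taylor's formula for $q$ at $\zeta_\eps$. Since $G$ is an immersion, the kernel of $Dq(\zeta)$ is $\R A\zeta=E_0$. The matrix $N$ vanishes on $E_0$, whereas $NRN^{m-1}\eta=m!\,\zeta\ne0$. Hence $RN^{m-1}\eta\notin E_0$ and $\phi\ne0$.

\medskip\noindent\emph{Proof of {\rm(c)}.}
Now $E=\R e$ and $e^{-\lambda t_\eps}=a_\eps$. We define $\psi_\eps$ as above. Let $\kappa_1,\kappa_2,\kappa_3$ be the limits of the three terms in~\eqref{eq:scale} divided by $s_\eps$. At least one of them equals $1$. By~\eqref{eq:taubar}, $\taub-t_\eps$ converges in distribution, jointly with $\chi_\eps$, to
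\[
\rho=\lambda^{-1}\log(\delta/|\Pi\chi|).
\]
In particular~\eqref{eq:upper} holds.

Let $\pm$ be the sign of $\psi_\eps$, let $y_\pm=\pm\delta e/|e|$, and put $\Delta_\eps=(I-\Pi)Y(\taub)$. Since $|Y^u(\taub)|=\delta$, we have $Y(\taub)=y_\pm+O(|\Delta_\eps|)$ whp. The operator $J_\pm=D(\widehat q\circ g)(y_\pm)$ has kernel $E$ and maps $\ker\Pi$ isomorphically onto the tangent space of $\partial V$ at $q_\pm$. Hence
\[
\widehat q(g(Y(\taub)))=q_\pm+J_\pm\Delta_\eps+O(|\Delta_\eps|^2).
\]
From~\eqref{eq:first}, \eqref{eq:second} and~\eqref{eq:expanded},
\[
\Delta_\eps=\taub^{k_0}e^{(\Omega-\mu)\taub}w+a_\eps\taub^{k_1}e^{(\Omega+\nu)\taub}B\chi_\eps+\eps\theta_\eps(\taub)+o_\Pp(s_\eps),
\]
where the first term is absent if $x_0=0$. To see that $B\chi_\eps$ is the right vector, note that for $\nu>0$ we have $\Gamma(t)\Nc=\pi^uD\varphi^t(y_0)\Nc$. For $\nu<0$ we have $(I-\Pi)\Gamma(t)=0$, and replacing $\chi'_\eps$ by $\chi_\eps$ costs only $o_\Pp(\eps)$.

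If $\nu>0$, then $\eps L^2=o(s_\eps)$. So $\kappa_3=0$, and both $\eps\theta_\eps(\taub)$ and the stochastic term in~\eqref{eq:finite2} are negligible.

If $\nu<0$, we apply Lemma~\ref{lem:B}(b) and then~\eqref{eq:finite2}. By~\eqref{eq:tail}, $\chi_\eps$ is $\Fc_{t_*}$-measurable up to $o_\Pp(1)$. So the sum of $J_\pm\theta_\eps(\taub)$ and the stochastic integral in~\eqref{eq:finite2} converges, jointly with $\chi_\eps$, to a vector $\theta_\pm$ that is centered Gaussian conditionally on $\chi$. Here $J_\pm\pi^s=J_\pm$, and the chain rule combines the two integrals: the conditional law of $\theta_\pm$ is that of
\[
\int_{-\infty}^0\pi_\pm DS^{-r}(S^rq_\pm)\sigma(S^rq_\pm)\,dW(r),
\]
where $\pi_\pm$ is the projection along $b(q_\pm)$ onto the tangent space of $\partial V$.

In both cases we obtain the asserted joint convergence, with $\pm=\sgn\psi$ and
\begin{equation}\label{eq:phi}
\phi=J_\pm\Big(\kappa_1e^{(\Omega-\mu)\rho}Rw+\kappa_2e^{(\Omega+\nu)\rho}RB\chi\Big)+\kappa_3\theta_\pm ,
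\end{equation}
where terms with $\kappa_i=0$ are omitted.

It remains to show that $\phi\ne0$ under the additional hypotheses. If $\kappa_3>0$, this holds because $\theta_\pm$ is nondegenerate on the tangent space. Let $\kappa_3=0$. If $\kappa_1$ and $\kappa_2$ are both positive, then $\mu=\lambda-\nu\ne-\nu$. The two vectors in parentheses then lie in different eigenspaces of $\Lambda$ and cannot cancel. So $\phi\ne0$ whenever $\kappa_1>0$. Finally, if only $\kappa_2$ is positive, we need $B\chi\ne0$ almost surely. This is clear if $\xi_0$ has a density. If $a_\eps=\eps$, then $\kappa_2>0$ forces $\nu>0$, so $B=B\pi^u$, and $\pi^u\chi$ has a density. \qed

\section{Proof of Theorem~\ref{thm:chain}}\label{sec:proof2}

Along a degenerate chain, the leading terms produced at one saddle may be annihilated on the way to the next. We therefore keep all of~\eqref{eq:master}, and use a general principle to show that the resulting expressions cannot oscillate.

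A set or map is called \emph{definable} if it can be described by a first-order formula over $\R$ involving polynomials with real coefficients, inequalities and the exponential function. By Wilkie's theorem~\cite{Wilkie}, these sets form an o-minimal structure. We use the following consequences, see~\cite[Chapters 3 and 4]{vdD}.
\begin{itemize}
\item A definable function on an open subset of $\R^k$ is continuous outside a definable set of dimension less than $k$. Such a set has closure of Lebesgue measure zero.
\item For a nonempty definable set $D$ we have $\dim(\overline D\setminus D)<\dim D$.
\item If $D\subset\R^k\times\R$ is definable and $\dim D\le k$, then the points of $\R^k$ with infinite fiber form a definable set of dimension less than $k$.
\end{itemize}

\begin{lemma}\label{lem:omin}
Let $\mathsf h:(0,1)\times\R^k\to\R$ be bounded and definable. Outside a closed null set, the limit
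\[
\mathsf h_0(\bn_0)=\lim_{(\eps,\bn)\to(0,\bn_0)}\mathsf h(\eps,\bn)
\]
exists and is continuous in $\bn_0$. Consequently, if the laws of random vectors $\bn_\eps$ converge weakly to an absolutely continuous measure and $\tilde\bn_\eps-\bn_\eps=o_\Pp(1)$, then $\mathsf h(\eps,\bn_\eps)-\mathsf h_0(\tilde\bn_\eps)=o_\Pp(1)$.
\end{lemma}

\begin{proof}
The discontinuity set of $\mathsf h$ has dimension at most $k$, so its closure meets $\{\eps=0\}$ in a set $Z_1$ of dimension less than $k$. The graph of $\mathsf h$ has dimension $k+1$, so its closure meets $\{\eps=0\}$ in a set of dimension at most $k$. The fiber of this last set over $\bn_0$ is the set of limit points of $\mathsf h$ at $(0,\bn_0)$. It is therefore finite for $\bn_0$ outside a set $Z_2$ of dimension less than $k$.

If $\bn_0\notin Z_1$, then $\mathsf h$ is continuous on the connected set $\{0<\eps<r,\ |\bn-\bn_0|<r\}$ for all small $r$. The set of limit points is then an intersection of nested compact intervals, hence an interval. Outside the closure of $Z_1\cup Z_2$ it is thus a single point. Continuity of $\mathsf h_0$ follows from the existence of the joint limit. The last assertion follows from the continuous mapping theorem.
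\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Fix $p\ge3$ with $p>2/c$. At each $O_j$ take a $C^p$ normal form $f_j$ with inverse $g_j$, a box $\Bc_j$ whose image lies in $V_j$, and the sphere $\mathbb S_j$. For $j<n$, let $y_j^{out}\in\mathbb S_j$ correspond to the orbit of $x_j$. Choose $T_0,\dots,T_{n-1}>0$ so large that the points
\[
y_1^{in}=f_1(S^{T_0}x_0),\qquad y_{j+1}^{in}=\mathcal S_j(y_j^{out}),\quad\text{where }\mathcal S_j=f_{j+1}\circ S^{T_j}\circ g_j,
\]
lie in the stable subspaces and in the halved boxes. Put $\varsigma_1=T_0$ and $\varsigma_{j+1}=\varsigma_j+\taub_j+T_j$. Here $\taub_j$ is the time $\taub$ for the process restarted at $\varsigma_j$ near $O_j$, and it is zero if that process starts outside the box.

We choose numbers $c_i\in(c/2,c)$ one after another, and prove the following claim by induction on $j\le n$.

\smallskip
\emph{Claim.} There are events $\Ac_j\in\Fc_{\varsigma_j}$, whose symmetric difference with $\{\beta^i_\eps>c_i\text{ for all }i<j\}$ has vanishing probability, $\Fc_{\varsigma_j}$-measurable random vectors $\bn_\eps$ of fixed dimension, and a definable map $\mathcal Y$, with the following properties.
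\begin{enumerate}
\item[(i)] The measures $\Pp(\Ac_j\cap\{\bn_\eps\in\cdot\})$ converge weakly to an absolutely continuous measure.
\item[(ii)] On $\Ac_j$, whp $f_j(X_\eps(\varsigma_j))=\mathcal Y(\eps,\bn_\eps)$ and this point is within $\eps^{c/3}$ of $y_j^{in}$. Also $\varsigma_j-\tau^{j-1}_\eps=O_\Pp(1)$ there.
\item[(iii)] On $\Ac_j$, the vector $(\beta^i_\eps,\tau^i_\eps/L)_{i<j}$ differs by $o_\Pp(1)$ from a fixed, almost everywhere continuous function of $\bn_\eps$.
\end{enumerate}
\smallskip

For $j=1$ take $\bn_\eps=\eps^{-1}(f_1(X_\eps(T_0))-y_1^{in})$. By~\eqref{eq:finite} it converges to a nondegenerate Gaussian vector.

Suppose that the claim holds for $j$. If $\Pp(\Ac_j)\to0$, then the limit in the theorem is zero and we are done. Otherwise we condition on $\Ac_j$ and apply Lemmas~\ref{lem:A} and~\ref{lem:B} to the process restarted at $\varsigma_j$, with $y_0=y_j^{in}$ and $\alpha_0=c/3$. Put
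\[
\bn'_\eps=(\bn_\eps,\Nc_\eps(\taub_j)),\qquad\tilde\bn'_\eps=(\bn_\eps,\Nc(t_*)).
\]
These vectors differ by $o_\Pp(1)$, and the second one is $\Fc_{\varsigma_j+t_*}$-measurable. Their common limit law is absolutely continuous, because $\Nc$ has a density and is independent of $\bn_\eps$.

Let $\mathcal T(\eps,\bn,\mathsf n)$ be the smallest $t\ge0$ with $|U_\eps(t,\mathcal Y(\eps,\bn),\mathsf n)|=\delta$, or zero if there is none. Let
\[
\mathcal X(\eps,\bn,\mathsf n)=\Pc_{\mathcal T}(\mathcal Y(\eps,\bn))+\eps\Gamma(\mathcal T)\mathsf n .
\]
Since the spectrum is real, $\Pc_t(y)$ and $\Gamma(t)$ are built from polynomials and real exponentials. Hence $\mathcal T$ and $\mathcal X$ are definable. By the two lemmas, whp,
\begin{equation}\label{eq:definable}
\taub_j=\mathcal T(\eps,\bn'_\eps),\qquad Y(\taub_j)=\mathcal X(\eps,\bn'_\eps)+\eps\theta_\eps(\taub_j).
\end{equation}

Whp the moment $\tau^{j-1}_\eps+\sqrt L$ falls within the passage through the box, which lasts at least $2t_*$. So Lemma~\ref{lem:finite}, applied to $V_j$ and $\mathcal K=g_j(\mathbb S_j)$, gives
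\[
\tau^j_\eps=\varsigma_j+\taub_j+O_\Pp(1),\qquad X_\eps(\tau^j_\eps)=\widehat q\big(g_j(\mathcal X(\eps,\bn'_\eps))\big)+O_\Pp(\eps L^2).
\]
By~\eqref{eq:cone}, distinct points of $\mathbb S_j$ lie on distinct orbits, and $v$ is transversal to the cylinder $\{|y^u|=\delta\}$. Hence $\widehat q\circ g_j$ is bi-Lipschitz on a neighborhood of $\mathbb S_j$ in this cylinder. For $j<n$ it follows that $\beta^j_\eps=\mathsf b(\eps,\bn'_\eps)+o_\Pp(1)$, where $\mathsf b$ is the definable function $\log|\mathcal X-y_j^{out}|/\log\eps$ truncated to $[0,1]$.

Apply Lemma~\ref{lem:omin} to $\mathsf b$, to $\mathcal T/L$ and to the components of $\mathcal X$. The last two are bounded whp and can be truncated. We find that $\tau^j_\eps/L$, $X_\eps(\tau^j_\eps)$ and, for $j<n$, $\beta^j_\eps$ differ by $o_\Pp(1)$ from fixed, almost everywhere continuous functions of $\bn'_\eps$. For $j=n$ this and (iii) prove the theorem, since $F$ vanishes unless $\beta^i_\eps>c_i$ for all $i<n$.

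Let $j<n$. Choose $c_j\in(c/2,c)$ that is not an atom of the limit law of $\beta^j_\eps$, and put
\[
\Ac_{j+1}=\Ac_j\cap\{\mathsf b_0(\tilde\bn'_\eps)>c_j\}\cap\{\taub_j>t_*\}\in\Fc_{\varsigma_j+t_*}\cap\Fc_{\varsigma_{j+1}}.
\]
This event differs from $\Ac_j\cap\{\beta^j_\eps>c_j\}$ by an event of vanishing probability. The law of $\bn'_\eps$ on it converges to a restriction of the previous limit law. On $\Ac_{j+1}$, whp $|\mathcal X(\eps,\bn'_\eps)-y_j^{out}|\le\eps^{c/2}$.

Let $\widehat{\mathcal S}_j$ be the Taylor polynomial of degree $p$ of $\mathcal S_j$ at $y_j^{out}$. Since $pc/2>1$, its error at $\mathcal X(\eps,\bn'_\eps)$ is $o_\Pp(\eps)$. Define $\bn''_\eps$ by
\[
f_{j+1}(X_\eps(\varsigma_{j+1}))=\widehat{\mathcal S}_j(\mathcal X(\eps,\bn'_\eps))+\eps\bn''_\eps .
\]
By~\eqref{eq:definable} and~\eqref{eq:finite}, on $\Ac_{j+1}$ we have
\[
\bn''_\eps=D\mathcal S_j(y_j^{out})\theta_\eps(\taub_j)+\mathcal G+o_\Pp(1).
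\]
Here $\mathcal G$ is the stochastic integral of~\eqref{eq:finite} along the orbit of $g_j(y_j^{out})$ over time $T_j$, written in the coordinates $f_{j+1}$. It is a nondegenerate Gaussian vector independent of $\Fc_{\varsigma_j+\taub_j}$.

On $\Ac_{j+1}$ the point $\hat y$ of Lemma~\ref{lem:B}(b) tends to $y_j^{out}$. Therefore the conditional law of $\bn''_\eps$ given $\Fc_{\varsigma_j+t_*}$ converges on this event to a fixed nondegenerate Gaussian law. So the claim holds for $j+1$, with the vector $(\bn'_\eps,\bn''_\eps)$ and the definable map $\widehat{\mathcal S}_j(\mathcal X(\eps,\bn'))+\eps\bn''$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:network}]
Use normal forms with $p=3$. If the process enters a box within $O(\eps^+)$ of a given point of the stable manifold, then by Lemma~\ref{lem:A}(a) and~\eqref{eq:upper} it leaves within $O(\eps^+)$ of $\mathbb S$, which now consists of two points. By Lemma~\ref{lem:finite} and induction, this proves the second assertion. Thus there is $c>0$ such that whp the first $n$ exit points are within $\eps^{2c}$ of those of the chosen branches.

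Fix one of the $2^n$ itineraries and consider the corresponding chain. Let $\varkappa$ be a continuous function equal to $0$ on $[0,c]$ and to $1$ on $[2c,1]$. Let $\varkappa'$ be a bounded continuous function equal to $1$ near the prescribed last exit point and to $0$ near the other one. Whp the indicator of this itinerary equals $\varkappa'(X_\eps(\tau^n_\eps))\prod_{j<n}\varkappa(\beta_\eps^j)$. Multiply by a bounded continuous function of $(\tau^j_\eps/L)_{j\le n}$ and apply Theorem~\ref{thm:chain}. These times are tight by~\eqref{eq:upper}, so they converge in distribution jointly with the itinerary.
\end{proof}

\section{Proof of Lemma~\ref{lem:A}}\label{sec:lemA}

We will use the following inequality for a continuous martingale $M$ with $M(0)=0$:
\begin{equation}\label{eq:lenglart}
\Pp\Big\{\sup_t|M(t)|>x\Big\}\le\frac{y}{x^2}+\Pp\{\langle M\rangle_\infty>y\}.
\end{equation}

\medskip\noindent\emph{Proof of {\rm(a)}.}
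Let $\mathcal M(t)$ be the integral over $[0,t\wedge\taub]$ of the last two terms in~\eqref{eq:Y}. Since $\taub\le L^2$, whp $\sup_t|\mathcal M(t)|\le\eps L^2$. On this event $\widetilde Y=Y-\mathcal M$ is a $C^1$ curve in $2\Bc$, and
\begin{equation}\label{eq:ode}
\frac{d}{dt}\widetilde Y=v(\widetilde Y)+O(\eps L^2),\qquad t\le\taub .
\end{equation}
Let $C_1\ge\lambda$ be a Lipschitz constant of $v$ on $2\Bc$. From~\eqref{eq:cone}, \eqref{eq:close} and Gronwall's lemma we get, whp, for all $0\le t\le t_1\le\taub$,
\begin{align}
|Y^s(t)|&\le e^{-c_0t}|Y^s(0)|+C\eps L^2,\label{eq:stable}\\
|Y^u(t)|&\le e^{-c_0(t_1-t)}|Y^u(t_1)|+C\eps L^2,\label{eq:unstable}\\
|Y(t)-\varphi^ty_0|&\le2\eps^{\alpha_0}e^{C_1t}.\notag
\end{align}
Put $c_*=\alpha_0/(4C_1)$. The last bound gives $\taub>2t_*$ and
\begin{equation}\label{eq:early}
|Y(t)-\varphi^ty_0|\le2\eps^{\alpha_0/2},\qquad t\le2t_* .
\end{equation}
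The rest of (a) follows from~\eqref{eq:stable}.

\medskip\noindent\emph{Proof of {\rm(b)}.}
Using~\eqref{eq:early} before $t_*$ and~\eqref{eq:stable} after it, we find $c_1>0$ such that whp
\[
|Y^u(t)|\,|Y^s(t)|\le\eps^{c_1},\qquad t\le\taub .
\]
The constant $c_1$ depends only on $v$, $\delta$ and $\alpha_0$, so we can now choose $K\geq2$ with $Kc_1\ge2$. Then whp $|\mathcal R(Y(t))|\le C\eps^2$ for $t\le\taub$. Put $H=Dh\,\sgm=H^u+H^s$. By It\^o's formula and~\eqref{eq:embed},
\[
dh(Y)=\bA h(Y)\,dt+\eps H(Y)\,dW+\mathcal E\,dt,
\]
where whp $|\mathcal E|\le C\eps^2$ on $[0,\taub]$. The matrix $\bA$ preserves the splitting $h=h^u+h^s$ and is hyperbolic. So Duhamel's formula gives, whp and uniformly in $t\le\taub$,
\begin{align}
h^s(Y(t))&=e^{\bA t}h^s(Y(0))+\eps\mathbf Z(t)+O(\eps^2),\label{eq:hs}\\
h^u(Y(t))&=e^{\bA t}\Big(h^u(Y(0))+\eps\int_0^te^{-\bA r}H^u(Y(r))\,dW(r)+O(\eps^2)\Big),\label{eq:hu}
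\end{align}
where, for all $t\geq0$,
\[
\mathbf Z(t)=\int_0^{t\wedge\taub}e^{\bA(t-r)}H^s(Y(r))\,dW(r).
\]

Applying $\pr$ to~\eqref{eq:hs} gives the stable part of~\eqref{eq:master}, with
\begin{equation}\label{eq:theta}
\theta_\eps(t)=\pr\mathbf Z(t)+O(\eps).
\end{equation}
Integration by parts bounds $\sup_t|\mathbf Z(t)|$ by a constant times the supremum of the martingale $\int_0^{t\wedge\taub}H^s(Y)\,dW$. This supremum is at most $L^2$ whp.

In~\eqref{eq:hu} we replace $H^u(Y(r))$ by $H^u(\varphi^ry_0)$. On $[0,t_*]$ their difference is $O(\eps^{\alpha_0/2})$ by~\eqref{eq:early}. After $t_*$ it is bounded, while $e^{-\bA r}$ decays exponentially on the unstable part. So the error is a martingale with quadratic variation $O(\eps^+)$, and by~\eqref{eq:lenglart} its supremum is $O(\eps^+)$.

Since $h^u$ vanishes on $E^s$, we have $Dh^u(y_0)=Dh^u(y_0)\pi^u$. So~\eqref{eq:exact} yields
\[
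e^{-\bA r}Dh^u(\varphi^ry_0)=Dh^u(y_0)D\varphi^r(y_0)^{-1}=Dh^u(y_0)\Gamma(r)^{-1}\pi^u .
\]
The integral in~\eqref{eq:hu} is therefore $Dh^u(y_0)\Nc(t)+O(\eps^+)$. By~\eqref{eq:exact} again, $\pr e^{\bA t}Dh^u(y_0)=\Gamma(t)\pi^u$. Hence
\[
Y^u(t)=\pi^u\Pc_t(Y(0))+\eps\Gamma(t)\Nc(t)+\eps\pr e^{\bA t}\mathbf r(t),
\]
where $\mathbf r(t)$ lies in the unstable part and $\sup_{t\le\taub}|\mathbf r(t)|=O(\eps^+)$. This is the unstable part of~\eqref{eq:master}, with
\[
\Nc_\eps(t)-\Nc(t)=\Gamma(t)^{-1}\pr e^{\bA t}\mathbf r(t)=C(t)^{-1}\pr e^{\bN t}\mathbf r(t).
\]
The exponentials have canceled. The remaining matrix is polynomial in $t\le L^2$, so the difference is $O(\eps^+)$ uniformly in $t\leq\taub$. \qed

\section{Proof of Lemma~\ref{lem:B}}\label{sec:lemB}

Let $t_1=L/\lambda+\sqrt L$. On $\{\taub\ge t_1\}$ we have $|Y^u(t_1)|\le\delta$. Applying $\eps^{-1}e^{-At_1}\Pi$ to~\eqref{eq:master}, we see that on this event, whp,
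\[
\big|\Pi\Nc+\eps^{-1}e^{-At_1}\Pi\Pc_{t_1}(Y(0))\big|\le Ct_1^me^{-\lambda\sqrt L}+O(\eps^+).
\]
The right side tends to $0$. If $\sigma(0)$ is invertible, then $\Pi\Nc$ has a bounded density on $E$ and is independent of $Y(0)$. So this event has vanishing probability, which proves~\eqref{eq:upper}.

Now assume~\eqref{eq:upper}. Then whp $Y^u(\taub)\in\mathbb S$. We have
\begin{equation}\label{eq:track}
\sup_{t_*\le t\le\taub}\big|Y(t)-\varphi^{t-\taub}(Y^u(\taub))\big|=o_\Pp(1).
\end{equation}
Indeed, for $\taub-t$ bounded this follows from~\eqref{eq:ode}, Gronwall's lemma and $Y^s(\taub)=o_\Pp(1)$. For $\taub-t$ large both terms are small, by~\eqref{eq:cone}, \eqref{eq:stable} and~\eqref{eq:unstable}.

Put
\[
U_1(t)=U_\eps(t,Y(0),\Nc_\eps(\taub)),\qquad U_2(t)=U_\eps(t,Y(0),\Nc(t_*)).
\]
By~\eqref{eq:master}, $U_i(t)-Y^u(t)$ equals $\eps\Gamma(t)$ applied to a vector that is $O_\Pp(1)$ for $t\le t_*$ and, by~\eqref{eq:tail}, $O(\eps^+)$ for $t_*\le t\le\taub$. In these two ranges $\eps\|\Gamma(t)\|$ is at most $\eps^{3/4}L^C$ and $L^Ce^{\lambda\sqrt L}$ respectively. So there is $c_2>0$ such that whp
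\begin{equation}\label{eq:U}
\sup_{t\le\taub}|U_i(t)-Y^u(t)|\le\eps^{c_2},\qquad i=1,2.
\end{equation}

\medskip\noindent\emph{Proof of {\rm(a)}.}
We have $U_1(\taub)=Y^u(\taub)$, so $\taub$ is a root. By~\eqref{eq:unstable} and~\eqref{eq:U}, whp there is no root in $[0,\taub-1]$.

By~\eqref{eq:exact}, the functions $r\mapsto U_1(\taub+r)$ and $r\mapsto\varphi^r(Y^u(\taub))$ both belong to the fixed finite-dimensional space of functions of the form $r\mapsto\pr e^{\bA r}\mathbf z$. Their difference tends to $0$ uniformly on $[-1,0]$, by~\eqref{eq:track} and~\eqref{eq:U}. All norms on that space are equivalent, so the difference tends to $0$ in $C^1[-1,0]$. By~\eqref{eq:cone}, the norm of the second function has derivative bounded below by a positive constant on $[-1,0]$. Hence whp $|U_1|$ is strictly increasing on $[\taub-1,\taub]$, and $\taub$ is the first root.

\medskip\noindent\emph{Proof of {\rm(b)}.}
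The function $U_2$ is $\Fc_{t_*}$-measurable, and so are
\[
\tauh=L^2\wedge\inf\{t\ge2t_*:|U_2(t)|\ge\delta-\eps^{c_2}\},\qquad\hat y=\delta\,U_2(\tauh)/|U_2(\tauh)| .
\]
If $U_2(\tauh)=0$, we take for $\hat y$ a fixed point of $\mathbb S$. By~\eqref{eq:U}, whp $\tauh\le\taub$ and $|Y^u(\tauh)|\ge\delta-2\eps^{c_2}$. So~\eqref{eq:unstable} gives $\taub-\tauh=o_\Pp(1)$. Now~\eqref{eq:track} shows that $Y(\taub)-\hat y=o_\Pp(1)$ and
\begin{equation}\label{eq:track2}
\sup_{t_*\le t\le\tauh\wedge\taub}|Y(t)-\varphi^{t-\tauh}\hat y|=o_\Pp(1).
\end{equation}

On $\{\tauh\le\taub\}$ we have
\begin{align*}
e^{-\bA(\taub-\tauh)}\mathbf Z(\taub)=e^{\bA(\tauh-t_*)}\mathbf Z(t_*)&+\int_{t_*}^{\tauh}e^{\bA(\tauh-r)}H^s(Y(r))\,dW(r)\\
&+\int_{\tauh}^{\taub}e^{\bA(\tauh-r)}H^s(Y(r))\,dW(r).
\end{align*}
The integrands are adapted because $\tauh$ is known at time $t_*$. The first term is $o_\Pp(1)$, since $\mathbf Z(t_*)$ is bounded in $L^2(\Pp)$ and $\tauh-t_*\ge t_*$. The third term is $o_\Pp(1)$ by~\eqref{eq:lenglart}, since $\taub-\tauh=o_\Pp(1)$. In the second term we may replace $Y(r)$ by $\varphi^{r-\tauh}\hat y$ at a cost $o_\Pp(1)$, by~\eqref{eq:lenglart}, \eqref{eq:track2} and the exponential decay of the kernel. Finally, \eqref{eq:exact} gives $\pr e^{\bA t}H^s(y)=\pi^sD\varphi^t(y)\sgm(y)$ for $y\in E^u$. With~\eqref{eq:theta} we obtain
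\[
\theta_\eps(\taub)=\int_{t_*}^{\tauh}\pi^sD\varphi^{\tauh-r}(\varphi^{r-\tauh}\hat y)\,\sgm(\varphi^{r-\tauh}\hat y)\,dW(r)+o_\Pp(1).
\]
The integrand and the limits of integration are $\Fc_{t_*}$-measurable, and $\tauh-t_*\to\infty$. So, given $\Fc_{t_*}$, the integral is centered Gaussian with covariance $\Sigma(\hat y)+o(1)$. \qed

\section{Examples}\label{sec:examples}

In all three examples $d=3$, $\sigma=I$ and $X_\eps(0)=x_0$. Thus $a_\eps=\eps$, and $\eta$ is a nondegenerate centered Gaussian vector in $E$. Subscripts $1,2,3$ on $x$ and $X_\eps$ denote coordinates.

\begin{example}[The logarithm cannot be omitted]
Let $V=(-1,1)^3$, $x_0=(0,0,1/2)$, and, near $\overline V$,
\[
b(x)=(2x_1,\ x_2+x_1x_3,\ -x_3).
\]
This field is already in normal form, with flow $(e^{2t}x_1,\ e^t(x_2+tx_1x_3),\ e^{-t}x_3)$. We have $\lambda=2$, $\mu=\nu=1$, $k_0=0$, $k_1=1$ and $t_\eps=L/2$. The middle term dominates in~\eqref{eq:scale}, and~\eqref{eq:phi} gives
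\[
\frac{X_{\eps,2}(\tau_\eps)}{\sqrt\eps\,\log(1/\eps)}\stackrel{Law}{\longrightarrow}\frac14\sqrt{|\psi|}\,\sgn\psi,\qquad\psi=\int_0^\infty e^{-2t}dW_1(t).
\]
So $\eps^{-\beta}(X_\eps(\tau_\eps)-q_\pm)$ tends to $0$ for $\beta<1/2$ and is not tight for $\beta\ge1/2$. Although the eigenvalues are real and simple, no power of $\eps$ gives a nonzero limit.
\end{example}

\begin{example}[Theorem~\ref{thm:chain} needs real spectra]
Let $O_1$ have eigenvalues $\lambda$ and $-\mu\pm i\omega$, with $0<\mu<\lambda$ and $\omega\ne0$, and let $x_0\in\Wc^s(O_1)\setminus\{O_1\}$. Suppose that the orbit of $q_+$ converges to a hyperbolic point $O_2$ with one-dimensional unstable manifold.

At $O_1$ we have $s_\eps=\eps^{\mu/\lambda}$ and $\phi=J_\pm e^{(\Omega-\mu)\rho}Rw$. Let $\ell_2$ be the functional $\ell$ for $O_2$ and the starting point $q_+$. It is nonzero and vanishes on $b(q_+)$, so $\ell_2J_+\ne0$ on $E^s$. Hence, on $\{\psi>0\}$, the number $\ell_2\phi$ has the sign of $\cos(\vartheta-\omega\lambda^{-1}\log|\psi|)$. Here $\vartheta$ is a constant plus the limit of $\omega t_\eps$ modulo $2\pi$, and it takes every value along a suitable sequence $\eps\to0$.

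By Theorem~\ref{thm:main} at $O_2$, the probability of following the orbit of $q_+$ and then the positive branch at $O_2$ converges along that sequence to
\[
\tfrac12\,\Pp\{\cos(\vartheta-\omega\lambda^{-1}\log|\psi|)>0\}.
\]
The first Fourier coefficient of this function of $\vartheta$ is a nonzero multiple of $\Ee|\psi|^{-i\omega/\lambda}$. This expectation is a nonzero multiple of the value of Euler's Gamma function at $\frac12-\frac{i\omega}{2\lambda}$, which is not zero. So the function is not constant, and the probability has no limit as $\eps\to0$.
\end{example}

\begin{example}[Theorem~\ref{thm:chain} needs polynomial precision]
Let $b(x)=(x_1+x_2,\ x_2,\ -x_3)$ near the closed unit ball $\overline{V}_1$, and let $x_0=O_1=0$. With probability tending to $1/2$ the exit occurs near $(1,0,0)$. On this event, by Theorem~\ref{thm:main}(b) and~\eqref{eq:rep}, the exit point satisfies $x_2=(1+o_\Pp(1))/t_\eps$ and $x_3=O(\eps^+)$.

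Let $\varpi(x)=e^{-\log^2x}\sin\log x$ for $x>0$, and $\varpi(x)=0$ for $x\le0$. This function is $C^\infty$. Join a neighborhood of $(1,0,0)$ in $\partial V_1$ by a flow tube to a linear saddle $O_2$ with real spectrum and one-dimensional unstable manifold, so that the unstable coordinate on arrival equals $x_3+\varpi(x_2)$. This can be done by inserting into a flow box the shear generated by $\varpi(x_2)\partial/\partial x_3$.

Along sequences with $\sin\log(1/t_\eps)=\pm1$, the value $\varpi(x_2)$ whp has sign $\pm$ and modulus at least $e^{-2\log^2L}$. This exceeds every positive power of $\eps$, so it determines the branch taken at $O_2$. The probability of passing through the tube and then taking the positive branch therefore has both $1/2$ and $0$ as limit points. Here $\beta^1_\eps\to0$ in probability.
\end{example}

\end{document}
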